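\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Bic}{Bic}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\NCP}{NCP}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\FG}{\overrightarrow{FG}(T)}
\newcommand{\pd}{\pi_{\downarrow}}
\newcommand{\ov}{\overline}
\newcommand{\Bbf}{\mathbf{B}}

\begin{document}

\title{A short proof of the lattice theorem for oriented flip graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garver and McConville proved that the oriented flip graph of a tree embedded in a disk is the Hasse diagram of a polygonal, congruence-uniform lattice, which is both a quotient and a sublattice of a lattice of biclosed sets. We give a short, self-contained proof. It sends a biclosed set to the collection of all arcs compatible with it, and shows by one argument that this map produces facets and has an adjoint on each side. No advance knowledge of flips is needed, and neither is the congruence-uniformity of the lattice of biclosed sets.

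From the same lemmas we recover their descriptions of the shard intersection order by noncrossing tree partitions, and of the torsion-free classes and 2-term simple-minded collections of a tiling algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The triangulations of a convex polygon, ordered by flips, form the Tamari lattice. Garver and McConville \cite{GM} extended this construction to an arbitrary tree $T$ embedded in a disk. Triangulations are replaced by maximal noncrossing sets of arcs on $T$, and these are the vertices of the \textbf{oriented flip graph} $\FG$. Type $A$ Cambrian lattices and Stokes posets are special cases, and the general case is also known as the accordion lattice \cite{MP}.

The theorem on which \cite{GM} is built is \cite[Theorem 4.11]{GM}. It identifies $\FG$ with a quotient and a sublattice of the lattice $\Bic(T)$ of \textbf{biclosed sets}, with the consequence that $\FG$ is polygonal and congruence-uniform. The original proof follows the plan of \cite{Mc} and has four stages. It constructs flips by surgery on arcs, adapts from \cite{GM2} a proof that $\Bic(T)$ is polygonal and congruence-uniform, builds a congruence from a pair of projections, and matches covers with flips case by case.

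Palu, Pilaud and Plamondon \cite{PPP} carried out this plan for gentle algebras with finite non-kissing complex. The lattice properties, though not the statements about $\Bic(T)$, can also be reached by translating arcs into $\tau$-rigid modules \cite{PPP,BDMTY} and applying the general theory of \cite{AIR,DIRRT}. Von Bell and Ceballos \cite{vBC} prove these properties for the related framing lattices of flow polytopes.

\subsection{Overview}
Our purpose is to prove the whole theorem without these four stages. An arc $p$ determines two sets of segments, $C_p$ and $K_p$. For a biclosed set $X$ we put
\[
\eta(X)=\{p:\ C_p\subseteq X,\ K_p\cap X=\emptyset\}.
\]
These arcs are visibly noncrossing. The key step, Lemma~\ref{key}, says that the conditions $C_p\subseteq X$ and $K_p\cap X=\emptyset$ can be tested against the arcs of $\eta(X)$. It shows at once that $\eta(X)$ is a facet, what the fibers of $\eta$ are, and that $\eta$ preserves meets and joins. We never construct a flip: it is enough to know that an arc has at most two marked corners. Polygonality then becomes a bound on vertex degrees, and congruence-uniformity is checked directly from its definition.

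Several ingredients are borrowed. The sets $C_p$ and $K_p$, the marked corners, the arcs $p_c$, and the maps $\phi$ and $\pd$ are from \cite{GM,Mc}. Lemma~\ref{bic} and Lemma~\ref{marks}(1) are essentially in \cite{GM,GM2}, and we include proofs. The formula for $\eta$ is a combinatorial form of taking the Ext-projectives of a torsion class \cite{AIR}; the closest versions for strings are in \cite[Section 7]{BDMTY} and \cite{CD}. Comparing facets by the direction of their crossings also appears in \cite{AIR,CD,vBC}. Finding polygons around faces of codimension two, and congruences by restriction, are ideas familiar from \cite{Re,DIRRT,RST}. Our contribution is the short route from the definitions to the theorem.

\subsection{Organization and main results}
Section~\ref{sec:prelim} treats biclosed sets, and Section~\ref{sec:complex} proves the key lemma. Section~\ref{sec:main} completes the proof of the main result, Theorem~\ref{main}. These three sections use nothing beyond the definitions and one textbook fact about congruences.

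The last two sections are applications, and the proof of Theorem~\ref{main} does not depend on them. They recover three further theorems of \cite{GM}, on noncrossing tree partitions (Theorem~\ref{ncp}), torsion-free classes (Theorem~\ref{torsf}), and simple-minded collections (Theorem~\ref{smc}). The arguments there are modeled on the general theory of brick labels \cite{As,AP,BCZ,DIRRT,RST}, and they avoid the classification of extensions used in \cite{GM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
All lattices are finite. A join-irreducible element $j$ covers a unique element $j_*$, and we write $\con(j)$ for the smallest congruence that identifies $j$ with $j_*$. The map $j\mapsto\con(j)$ is always a surjection onto the join-irreducible congruences \cite[Theorem 2.30]{FJN}. A lattice is \textbf{congruence-uniform} if this map is injective, both for the lattice and for its dual.

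A \textbf{polygon} is an interval consisting of two maximal chains that meet only at their ends. A lattice is \textbf{polygonal} if $[x,y\vee z]$ is a polygon whenever $y$ and $z$ are distinct elements covering $x$, and the same holds in the dual.

\subsection{Arcs and segments}
Fix a finite tree $T$ embedded in a disk, with its leaves on the boundary. The other vertices are \textbf{interior}. We assume that there is at least one, and that each has degree at least $3$. A \textbf{corner} is an interior vertex together with an incident face of $T$; it lies between two consecutive edges at that vertex.

We consider unoriented paths in $T$, with at least one edge, that pass through a corner at each of their inner vertices. Such a path is an \textbf{arc} if its endpoints are leaves, and a \textbf{segment} if its endpoints are interior. When we travel along it, it \textbf{turns left} or \textbf{right} at each inner vertex, according to the side on which the corner lies. Reversing the direction of travel exchanges left and right. We write $[u,v]$ for the path from $u$ to $v$, and $s=a\circ b$ if cutting the segment $s$ at an inner vertex gives $a$ and $b$.

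Let $r$ be an arc or a segment. Define $C_r$ to be the set of segments $t\subseteq r$ such that, as we travel out of $t$, the path $r$ turns left at every endpoint of $t$ past which it continues. Define $K_r$ in the same way with right turns. Thus $C_s\cap K_s=\{s\}$ for a segment $s$, while $C_p\cap K_p=\emptyset$ for an arc $p$. For a set $R$ of arcs or segments, put $C(R)=\bigcup_{r\in R}C_r$ and $K(R)=\bigcup_{r\in R}K_r$.

The following facts come from inspecting the turns at the endpoints. They also hold with $C$ and $K$ exchanged.
\begin{itemize}
\item[(S1)] If $t\in C_r$, then $C_t\subseteq C_r$.
\item[(S2)] If $s=a\circ b$, then one of $a,b$ is in $C_s$ and the other is in $K_s$.
\item[(S3)] A member of $C_{a\circ b}$ lies in $C_a$, lies in $C_b$, or is $a'\circ b'$ with $a'\in C_a$ and $b'\in C_b$.
\item[(S4)] No two members of $C_r$ can be concatenated.
\end{itemize}

\subsection{Biclosed sets}
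A set $X$ of segments is \textbf{closed} if $a,b\in X$ implies $a\circ b\in X$ whenever $a\circ b$ is a segment. Its \textbf{closure} $\ov X$ consists of all segments that are concatenations of members of $X$. We call $X$ \textbf{co-closed} if its complement $X^c$ is closed, and \textbf{biclosed} if it is closed and co-closed. Let $\Bic(T)$ be the poset of biclosed sets under inclusion. To argue \textbf{by symmetry} is to reflect the disk, which exchanges $C$ and $K$, and to replace each biclosed set by its complement.

Call $X$ \textbf{hereditary} if $C_s\subseteq X$ for all $s\in X$. Hereditary sets are co-closed by (S2), and $C(R)$ is hereditary by (S1). By symmetry,
\begin{equation}\label{Kclosed}
K(R)^c\text{ is closed for every }R.
\end{equation}
Let $L\subseteq\Bic(T)$ be the poset of closed hereditary sets, and put
\[
\pd(X)=\{s:\ C_s\subseteq X\}.
\]
If $X$ is closed, then $\pd(X)\in L$ by (S1) and (S3). Since $\pd$ fixes every hereditary set, $L=\pd(\Bic(T))$.

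\begin{lemma}\label{bic}\leavevmode
\begin{enumerate}
\item The closure of a co-closed set is biclosed. Hence $\Bic(T)$ is a lattice, with $X\vee Y=\ov{X\cup Y}$.
\item The closure of a hereditary set is in $L$. Hence $L$ is a sublattice of $\Bic(T)$, and its meets are intersections.
\item If $Y$ covers $X$ in $\Bic(T)$, then $Y\setminus X$ is a single segment.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ be co-closed, and let $a\circ b=s_1\circ\dots\circ s_k$ with all $s_i\in A$. If the cut between $a$ and $b$ separates two of the $s_i$, then $a\in\ov A$. Otherwise it splits some $s_i$ into two parts, one of which is in $A$, and then $a$ or $b$ is in $\ov A$. Unions of co-closed sets are co-closed and $\emptyset$ is biclosed, so the second claim follows.

(2) If $A$ is hereditary, then $\pd(\ov A)$ is a closed set between $A$ and $\ov A$, so it equals $\ov A$. Thus $L$ is closed under joins. It is clearly closed under intersections.

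(3) Call $u\in Y\setminus X$ \textbf{addable} if $X\cup\{u\}$ is co-closed. In that case $\ov{X\cup\{u\}}=Y$ by (1), so every member of $Y\setminus X$ contains $u$. Hence at most one segment is addable. A shortest member $s$ of $Y\setminus X$ is addable, since each factorization of $s$ has a factor in $Y$, and therefore in $X$.

Suppose that $Y\neq X\cup\{s\}$, and let $u$ be a shortest member of $Y\setminus(X\cup\{s\})$. As $Y=\ov{X\cup\{s\}}$, we can factor $u$ into two members of $Y$, which lie in $X\cup\{s\}$ by minimality. Since $X$ is closed, $u=s\circ t$ with $t\in X$. Any other factorization of $u$ has a factor in $Y$; this factor is not $s$, so it is in $X$. Thus $u$ is also addable, a contradiction.
\end{proof}

\section{The noncrossing complex}\label{sec:complex}

In this section, we define the oriented flip graph and attach a facet to each biclosed set.

An arc divides the faces of $T$ into two \textbf{regions}. Two arcs \textbf{cross} if they share a segment and no region of one is contained in a region of the other. The \textbf{noncrossing complex} is the simplicial complex of pairwise noncrossing sets of arcs.

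Two arcs $p,q$ in a tree meet in a single path, if at all. They cross exactly when this path is a segment and they trade sides along it, that is, when one arc leaves it by two left turns and the other by two right turns. Moreover, any member of $C_p\cap K_q$ must be the whole common path. Therefore
\begin{equation}\label{cross}
\begin{gathered}
p\text{ and }q\text{ cross if and only if }C_p\cap K_q\text{ or }K_p\cap C_q\text{ is nonempty},\\
\text{and these two sets are never both nonempty.}
\end{gathered}
\end{equation}

A \textbf{boundary arc} has all of its corners on one side. Such arcs belong to every facet. They are deleted in \cite{GM}, but we keep them. An arc of a facet is \textbf{marked} at a corner $c$ if it passes through $c$ and, among the arcs of the facet that do so, its region on the side of $c$ is the largest.

\begin{definition}[\cite{GM}]
The vertices of the \textbf{oriented flip graph} $\FG$ are the facets. Two facets $F,F'$ are adjacent if $F'$ is obtained from $F$ by exchanging one arc $p$ for another arc $q$. The edge is directed $F\to F'$ if the two marked corners of $q$ in $F'$ are immediately clockwise from those of $p$ in $F$. Its \textbf{label} is the segment joining the vertices of these corners.
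\end{definition}

That this rule orients every edge will follow from Proposition~\ref{hasse}. For $X\in\Bic(T)$, define
\[
\eta(X)=\{p:\ C_p\subseteq X,\ K_p\cap X=\emptyset\}.
\]
By \eqref{cross}, the arcs of $\eta(X)$ are pairwise noncrossing.

\begin{definition}
Let $v\neq w$ be interior vertices on an arc $p$. We say that $p$ \textbf{obeys} $X$ on $(v,w)$ if, as we travel from $v$, the arc turns left at $w$ if and only if $[v,w]\in X$. For a corner $c$ at $v$, let $p_c$ be the unique arc through $c$ that obeys $X$ on $(v,w)$ for every $w$. It is built one turn at a time, in both directions from $v$.
\end{definition}

Call $v$ and $w$ \textbf{opposite} on $p$ if the corners of $p$ at these vertices are on opposite sides of $p$. Equivalently, $[v,w]\in C_p\cup K_p$. The definition of $\eta$ now reads:
\begin{equation}\label{obey}
p\in\eta(X)\iff p\text{ obeys }X\text{ on every opposite pair.}
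\end{equation}

\begin{lemma}\label{marks}
Let $X\in\Bic(T)$.
\begin{enumerate}
\item Each $p_c$ belongs to $\eta(X)$.
\item The arc of $\eta(X)$ marked at $c$ is $p_c$.
\item An arc of $\eta(X)$ is marked exactly once on each side on which it has a corner.
\end{enumerate}
In particular, $\eta(X)$ is the set of all the arcs $p_c$, which is its definition in \cite{GM}.
\end{lemma}

\begin{proof}
(1) Let $c$ be a corner at $v$, and let $t=[x,y]\in C_{p_c}$. If $v$ lies on $t$, then the one or two pieces into which $v$ cuts $t$ are in $X$, so $t\in X$. Otherwise, say $x$ is between $v$ and $y$. Then $[v,y]\in X$ and $[v,x]\notin X$, so again $t\in X$. By symmetry, $K_{p_c}\cap X=\emptyset$.

(2) Let $q\in\eta(X)$ pass through $c$. Suppose that, traveling from $v$ in either direction, $q$ parts from $p_c$ at $w$. Then $q$ does not obey $X$ on $(v,w)$. By \eqref{obey}, $v$ and $w$ are not opposite on $q$, so $q$ turns toward the side of $c$ at $w$. Hence its region on that side is contained in the region of $p_c$.

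(3) Traverse $p\in\eta(X)$ so that the given side is on the left, and let $v_1,\dots,v_k$ be the vertices at which it turns left, in order. Draw an arrow $v_i\to v_j$ if $p$ obeys $X$ on $(v_i,v_j)$. For $i<j$, we have $v_i\to v_j$ exactly when $[v_i,v_j]\in X$, and $v_j\to v_i$ exactly when $[v_i,v_j]\notin X$. This tournament has no directed triangle, because $X$ is biclosed, so it has a unique source. By (2) and \eqref{obey}, $p$ is marked at $v_i$ if and only if $v_i$ is a source.
\end{proof}

\begin{lemma}\label{key}
Let $X\in\Bic(T)$ and $F=\eta(X)$. For every set $R$ of arcs or segments,
\begin{align*}
K(R)\cap X=\emptyset&\iff K(R)\cap C(F)=\emptyset,\\
C(R)\subseteq X&\iff C(R)\cap K(F)=\emptyset.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry we need only prove the first line, and its forward implication holds because $C(F)\subseteq X$. Suppose that $K(R)\cap X$ is nonempty, and let $t=[u,v]$ be a shortest member. By (S1), $K_t\cap X=\{t\}$. Let $c$ be the corner at $u$ through which an arc leaves $t$ by a left turn. We show that $t\in C_{p_c}$, which suffices by Lemma~\ref{marks}(1).

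Travel along $t$ from $u$, and let $w$ be an inner vertex. If $t$ turns right at $w$, then $[u,w]\in K_t$, so $[u,w]\notin X$. If $t$ turns left at $w$, then $[w,v]\in K_t$, so $[w,v]\notin X$, and $[u,w]\in X$ because $X$ is co-closed. Thus $p_c$ makes the same turns as $t$. Finally, $p_c$ turns left at $v$, since $t\in X$.
\end{proof}

\section{The oriented flip graph as a quotient and a sublattice}\label{sec:main}

In this section, we order the facets by the direction of their crossings, and then show that the Hasse diagram of this order is $\FG$.

\subsection{The order on facets}
For facets $F$ and $F'$, define
\[
\phi(F)=\ov{C(F)},\qquad\qquad F\le F'\iff C(F)\cap K(F')=\emptyset.
\]
We have $\phi(F)\in L$ by Lemma~\ref{bic}(2). Reflecting the disk reverses the relation $\le$.

\begin{proposition}\label{order}
The map $\eta$ sends $\Bic(T)$ onto the set of facets, with $\eta\phi(F)=F$ and $\phi\eta(X)=\pd(X)$. The relation $\le$ is a lattice order, $\phi$ is an isomorphism onto $L$, and $\eta$ preserves meets and joins.
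\end{proposition}

\begin{proof}
An arc that crosses no arc of $\eta(X)$ belongs to $\eta(X)$, by \eqref{cross} and Lemma~\ref{key}. So $\eta(X)$ is a facet. If $F$ is any facet, then the closed set $K(F)^c$ contains $C(F)$, and hence contains $\phi(F)$. Thus $F\subseteq\eta\phi(F)$, and equality holds by maximality.

Lemma~\ref{key} gives
\begin{equation}\label{pi}
\pd(X)=\{s:\ C_s\cap K(\eta(X))=\emptyset\},
\end{equation}
which depends only on $\eta(X)$. Since $X$ and $\phi\eta(X)$ have the same image under $\eta$, we get $\pd(X)=\pd(\phi\eta(X))=\phi\eta(X)$. In particular, $\phi$ is a bijection onto $L$.

Lemma~\ref{key} also gives the two adjunctions
\[
F\le\eta(X)\iff\phi(F)\subseteq X,\qquad\qquad \eta(X)\le F\iff X\subseteq K(F)^c.
\]
Taking $X=\phi(F')$ in the first shows that $F\le F'$ if and only if $\phi(F)\subseteq\phi(F')$, so $\phi$ is an isomorphism of posets. The biclosed set $\phi(F)$ lies in $X\wedge Y$ exactly when it lies in both $X$ and $Y$, so $\eta$ preserves meets. The closed set $K(F)^c$ contains $X\vee Y$ exactly when it contains both $X$ and $Y$, so $\eta$ preserves joins.
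\end{proof}

All facets have the same size $N$. Indeed, each corner marks exactly one arc, and by Lemma~\ref{marks}(3) a boundary arc has one mark while every other arc has two.

For a face $G$ of the noncrossing complex, let $I_G$ be the set of facets containing $G$. Since $F=\eta\phi(F)$, we have
\[
F\in I_G\iff C(G)\subseteq\phi(F)\subseteq K(G)^c.
\]
This condition is order-convex and is preserved by meets and joins, so $I_G$ is an interval.

\subsection{Covers and flips}

\begin{lemma}\label{step}
Suppose that $X$ and $Y=X\cup\{s\}$ are biclosed and that $\eta(X)\ne\eta(Y)$. Then $\eta(X)\to\eta(Y)$ is an edge of $\FG$ with label $s$. If it exchanges $p$ for $q$, then $s\in K_p\cap C_q$.
\end{lemma}

\begin{proof}
Write $s=[u,v]$, and let $p\in\eta(X)\setminus\eta(Y)$. Then $s\in K_p$, so $u$ and $v$ are opposite on $p$. Let $w$ be any other interior vertex on $p$. We use that both $X$ and $Y$ are biclosed.
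\begin{itemize}
\item If $w$ is not on $s$, then $X$ contains both or neither of $[u,w]$ and $[v,w]$, and these paths reach $w$ from the same direction.
\item If $w$ is on $s$, then $X$ contains exactly one of them, and they reach $w$ from opposite directions.
\end{itemize}
In either case, $p$ obeys $X$ on $(u,w)$ if and only if it does so on $(v,w)$. But $w$ is opposite to one of $u,v$, so $p$ obeys $X$ on both pairs by \eqref{obey}. It also obeys $X$ on $(u,v)$ and $(v,u)$. By Lemma~\ref{marks}(2), $p$ is marked in $\eta(X)$ at the two corners through which it leaves $s$ by right turns. This determines $p$ uniquely.

By symmetry, there is just one arc $q\in\eta(Y)\setminus\eta(X)$, and it is marked in $\eta(Y)$ at the two corners through which it leaves $s$ by left turns. At each end of $s$, the left-turn corner is immediately clockwise from the right-turn corner.
\end{proof}

\begin{proposition}\label{hasse}
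The Hasse diagram of $\le$ is $\FG$, and every edge arises as in Lemma~\ref{step}. A face with $N-1$ arcs lies in at most two facets.
\end{proposition}

\begin{proof}
Let $F\lessdot F'$, and choose a saturated chain from $\phi(F)$ to $\phi(F')$ in $\Bic(T)$. The map $\eta$ sends this chain onto $\{F,F'\}$, so some step goes from $F$ to $F'$. By Lemmas~\ref{bic}(3) and~\ref{step}, $F\to F'$ is an edge.

Conversely, let $G$ be a face with $N-1$ arcs. For two facets $G\cup\{p\}$ and $G\cup\{q\}$, one of $C_p\cap K_q$ and $C_q\cap K_p$ is empty by \eqref{cross}, so the facets are comparable. Thus the interval $I_G$ is a chain. Suppose that some $G\cup\{r\}$ has both a lower and an upper cover in $I_G$. Both covers exchange $r$. By Lemma~\ref{step}, the segment joining the two marks of $r$ then lies in both $C_r$ and $K_r$, which is impossible. So $I_G$ has at most two elements, and adjacent facets form a cover.
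\end{proof}

\subsection{The lattice theorem}
As in \cite{GM}, we write $X\equiv Y\bmod\Theta$ if $\pd(X)=\pd(Y)$.

\begin{theorem}\label{main}
The oriented flip graph $\FG$ is the Hasse diagram of a polygonal, congruence-uniform lattice. Moreover:
\begin{enumerate}
\item $\eta:\Bic(T)\to\FG$ is a surjective lattice map, and its fibers are the classes of $\Theta$;
\item $\phi:\FG\to\Bic(T)$ is an injective lattice map with image $\pd(\Bic(T))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lattice property and statements (1) and (2) follow from Propositions~\ref{order} and~\ref{hasse} and Lemma~\ref{bic}(2). The dual lattice is that of the reflected tree, so it remains to check one half of each of the definitions of polygonal and congruence-uniform.

\emph{Polygonality.} Let $F_1\neq F_2$ cover $F$. By Proposition~\ref{hasse}, the two covers remove different arcs of $F$, so $G=F\cap F_1\cap F_2$ has $N-2$ arcs. The interval $[F,F_1\vee F_2]$ lies in $I_G$. A facet in $I_G$ has two arcs outside $G$, and each can be exchanged in at most one way. Hence every vertex in the Hasse diagram of $[F,F_1\vee F_2]$ has degree at most two. Since its bottom element has two covers, this interval is a polygon.

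\emph{Congruence-uniformity.} We work in $L$. By (S1) and (S4), both $C_s$ and $C_s\setminus\{s\}$ belong to $L$ for every segment $s$. Each $X\in L$ is the union of the sets $C_s$ with $s\in X$. So every join-irreducible has the form $C_s$, with lower cover $C_s\setminus\{s\}$.

Let $C_s$ and $C_t$ be distinct join-irreducibles, named so that $t$ is not a subsegment of $s$. Declare two members of $L$ equivalent if they contain the same subsegments of $s$. This is a congruence, because meets are intersections and joins are closures of unions. It identifies $C_t$ with $C_t\setminus\{t\}$, but not $C_s$ with $C_s\setminus\{s\}$. Therefore $\con(C_s)\neq\con(C_t)$.
\end{proof}

\section{Noncrossing tree partitions}\label{sec:ncp}

In this section, we compute the shard intersection order. We identify $\FG$ with $L$ by means of $\phi$.

\subsection{Labels}
The \textbf{lower} and \textbf{upper labels} of $X\in L$ are the labels of the edges into and out of $X$. Let $X_*$ be the meet of $X$ and all of its lower covers, and let $\psi(X)$ be the set of labels in the interval $[X_*,X]$. The \textbf{shard intersection order} $\Psi$ consists of the sets $\psi(X)$, ordered by inclusion \cite{Re}.

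\begin{lemma}\label{labels}
Let $X\subseteq Y$ in $L$. A segment $t$ labels an edge of $[X,Y]$ if and only if $t\in Y$ and $K_t\cap X=\emptyset$.
\end{lemma}

\begin{proof}
If an edge with label $t$ exchanges $p$ for $q$, then $t\in C_q\subseteq Y$, and $K_t\subseteq K_p$ is disjoint from $X$.

For the converse, let $Z$ be the join of $X$ and $C_t\setminus\{t\}$. Then $Z\subseteq Y$, and $t\notin Z$ because $Z$ lies in the closed set $K_t^c$. A saturated chain from $Z$ to $Y$ in $\Bic(T)$ has a step from some $W$ to $W\cup\{t\}$. Here $t$ belongs to $\pd(W\cup\{t\})$ but not to $\pd(W)$, so Lemma~\ref{step} gives the required edge.
\end{proof}

Call a set $S$ of segments \textbf{orthogonal} if $K_s\cap C_t=\emptyset$ for all distinct $s,t\in S$. Note that if $r\in K_s$, then $s=a\circ r\circ b$ with $a,b\in C_s$, where either of $a,b$ may be absent. The same holds with $C$ and $K$ exchanged.

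\begin{lemma}\label{orth}
The map $S\mapsto X=\ov{C(S)}$ is a bijection from orthogonal sets to $L$. The set of lower labels of $X$ is $S$, we have $K_s\cap X=\{s\}$ for $s\in S$, and $\psi(X)=\ov S$.
\end{lemma}

\begin{proof}
Given $X\in L$, choose $S$ of least total length with $\ov{C(S)}=X$. Suppose that $r\in K_s\cap C_t$ for distinct $s,t\in S$. Writing $s=a\circ r\circ b$, we could replace $s$ by $a$ and $b$ and reduce the total length. So $S$ is orthogonal.

Now let $S$ be any orthogonal set, and put $X=\ov{C(S)}$. For $s\in S$, the set $K_s\setminus\{s\}$ is co-closed and disjoint from $C(S)$, so $K_s\cap X=\{s\}$. Put $X_s=X\cap\pd(K_s^c)\in L$. This set contains $S\setminus\{s\}$ but not $s$. Any $Z\subsetneq X$ in $L$ omits some $s\in S$, hence misses $K_s$, and so lies in $X_s$. Thus the $X_s$ are exactly the lower covers of $X$. The edge $X_s\to X$ has label $s$ by Lemma~\ref{labels}. This recovers $S$ from $X$ and proves bijectivity.

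We also note that $X\setminus\{s\}$ is biclosed. Indeed, the last step of a saturated chain from $X_s$ to $X$ in $\Bic(T)$ changes the value of $\pd$, so by Lemma~\ref{step} it adds $s$.

By Lemma~\ref{labels}, $\psi(X)=X\cap\{t: K_t\subseteq X_*^c\}$. This set contains $S$ and is closed by (S3), so it contains $\ov S$. Conversely, let $t\in\psi(X)$. Since $t\notin X_*$, the set $C_t\subseteq X$ meets $K_s$ for some $s\in S$, and therefore $s\in C_t$. Write $t=a\circ s\circ b$ with $a,b\in K_t$. If $a$ is present, then $a\circ s\in C_t\subseteq X$, and so $a\in X$ because $X\setminus\{s\}$ is co-closed. As $K_a\subseteq K_t$, we get $a\in\psi(X)$. The same holds for $b$, and $t\in\ov S$ by induction on length.
\end{proof}

\subsection{The shard intersection order}
We recall the definitions of \cite[Section 5.1]{GM}. The \textbf{red curve} of a segment $s$ runs alongside $s$ and passes each inner vertex through the corner used by $s$. It stops against each endpoint, in the corner through which an arc would leave $s$ by a left turn. No curve may pass between the stopping point and the vertex. Two segments \textbf{cross} if their red curves cannot be drawn disjointly, which includes the case that both stop in the same corner.

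For a set $B$ of interior vertices, let $\Seg(B)$ be the set of inclusion-minimal segments with both endpoints in $B$. For a partition $\Bbf$ of the interior vertices, let $\Seg(\Bbf)$ be the union of these sets over its blocks. We call $\Bbf$ a \textbf{noncrossing tree partition} if each block $B$ is connected by $\Seg(B)$ and no two members of $\Seg(\Bbf)$ cross. These partitions, ordered by refinement, form the poset $\NCP(T)$.

\begin{lemma}\label{partitions}
The map $\Bbf\mapsto\Seg(\Bbf)$ is a bijection from $\NCP(T)$ to the orthogonal sets. The closure $\ov{\Seg(\Bbf)}$ consists of the segments whose endpoints lie in a common block.
\end{lemma}

\begin{proof}
We first show that distinct segments $s,t$ are noncrossing if and only if $\{s,t\}$ is orthogonal. Both conditions hold if $s$ and $t$ have no common edge. Otherwise, let $r$ be their common path, which is the only possible member of $C_s\cap K_t$ or $K_s\cap C_t$.

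As we travel out of an end of $r$, a curve can turn left, stop, or turn right, and these options lie in this order from left to right. The two curves choose differently unless both stop. They must meet exactly when they both stop at one end or they trade sides along $r$, that is, when the same curve is weakly to the left of the other at both ends. For the curve of $s$, this says that $s$ does not turn right and $t$ does not turn left at either end, which means $r\in C_s\cap K_t$. This proves the claim.

Hence $\Seg(\Bbf)$ is orthogonal, and it determines $\Bbf$, whose blocks are its connected components. Conversely, let $S$ be orthogonal, and let $\Bbf$ be the partition into components of the graph with edge set $S$. Two members of $S$ with a common endpoint have no common edge, since their curves would stop in the same corner. So a path in this graph never backtracks in $T$. It follows that the segments with both ends in one block are exactly the concatenations of members of $S$. In particular, $\Seg(\Bbf)\subseteq S$.

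Finally, each $s\in S$ is minimal. If an inner vertex of $s$ belonged to its block, then a shorter member of $S$ would share an endpoint and an edge with $s$. Thus $S=\Seg(\Bbf)$.
\end{proof}

By Lemmas~\ref{orth} and~\ref{partitions}, there is a bijection $\rho:\FG\to\NCP(T)$ such that $\Seg(\rho(X))$ is the set of lower labels of $X$. By symmetry, taking upper labels is also a bijection onto the orthogonal sets. The \textbf{Kreweras complement} of $\Bbf=\rho(X)$ is the partition $\Kr(\Bbf)$ for which $\Seg(\Kr(\Bbf))$ is the set of upper labels of $X$. The Kreweras map on $\FG$, and hence on $\Psi$, sends $X$ to the element whose lower labels are the upper labels of $X$.

\begin{theorem}\label{ncp}
The map $\psi$ is injective, and $\rho\circ\psi^{-1}:\Psi\to\NCP(T)$ is a Kreweras-equivariant isomorphism of posets.
\end{theorem}

\begin{proof}
By Lemmas~\ref{orth} and~\ref{partitions}, $\psi(X)$ is the set of segments with both ends in one block of $\rho(X)$. Each block is connected by such segments. So $\psi(X)\subseteq\psi(Y)$ if and only if $\rho(X)$ refines $\rho(Y)$. Equivariance is immediate from the definitions.
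\end{proof}

\section{Tiling algebras}\label{sec:alg}

In this section, we translate our results into representation theory over an algebraically closed field. The \textbf{tiling algebra} $\Lambda_T$ is given by the following quiver with relations. Its vertices are the edges of $T$ joining two interior vertices. There is an arrow $e\to e'$ when $e$ and $e'$ bound a corner and $e'$ is counterclockwise from $e$. The composite of two arrows coming from the same vertex of $T$ is zero.

This algebra is gentle. The relations force a string to cross each edge of $T$ from one end to the other, so the strings are the segments and there are no bands. By \cite{BR}, the indecomposable modules are the string modules $M(s)$, one for each segment $s$.

A subsegment $t$ of $s$ lies in $C_s$ exactly when the arrows joining it to the rest of $s$ point into $t$. So $C_s$ indexes the substrings that give submodules of $M(s)$, and $K_s$ indexes those that give quotients. By \cite{CB}, the maps $M(s)\twoheadrightarrow M(r)\hookrightarrow M(t)$ with $r\in K_s\cap C_t$ form a basis of $\Hom(M(s),M(t))$. In particular,
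\begin{equation}\label{hom}
\Hom(M(s),M(t))=0\iff K_s\cap C_t=\emptyset.
\end{equation}

\subsection{Torsion-free classes}

\begin{theorem}\label{torsf}
The map $F\mapsto\operatorname{add}\{M(s): s\in\phi(F)\}$ is an isomorphism from $\FG$ to the lattice of torsion-free classes of $\Lambda_T$.
\end{theorem}

\begin{proof}
The torsion-free classes are exactly the classes $\{M:\Hom(\mathcal R,M)=0\}$, where $\mathcal R$ is a set of indecomposable modules. By \eqref{hom}, they correspond to the sets $\pd(K(R)^c)$, where $R$ is a set of segments. Each such set is in $L$ by \eqref{Kclosed}. Conversely, by \eqref{pi}, every $\phi(F)$ has this form with $R=K(F)$.
\end{proof}

\subsection{Simple-minded collections}
A \textbf{2-term simple-minded collection} is a set of objects $Y_i$ of $\mathcal D^b(\Lambda_T)$, with cohomology in degrees $-1$ and $0$, that generate it as a thick subcategory. One requires that $\Hom(Y_i,Y_j[k])=0$ for $k<0$, and that $\Hom(Y_i,Y_j)$ has dimension $\delta_{ij}$.

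We use a general fact, on which \cite{GM} also relies; see \cite{HRS}, \cite{KY} and \cite[Corollary 4.3]{BY}. Let $(\mathcal T,\mathcal F)$ be a torsion pair over a representation-finite algebra. The complexes with $H^{-1}\in\mathcal F$, $H^0\in\mathcal T$ and no other cohomology form an abelian length category $\mathcal H$, in which $(\mathcal F[1],\mathcal T)$ is a torsion pair. Taking the simple objects of $\mathcal H$ is a bijection from torsion pairs to 2-term simple-minded collections.

\begin{theorem}\label{smc}
The map
\[
(\Bbf,\Kr(\Bbf))\longmapsto\{M(s)[1]: s\in\Seg(\Bbf)\}\sqcup\{M(t): t\in\Seg(\Kr(\Bbf))\},
\]
defined for $\Bbf\in\NCP(T)$, is a bijection onto the 2-term simple-minded collections of $\Lambda_T$.
\end{theorem}

\begin{proof}
Let $S=\Seg(\Bbf)$ and $X=\ov{C(S)}$, and let $(\mathcal T,\mathcal F)$ be the torsion pair attached to $X$ by Theorem~\ref{torsf}. It suffices to show that the displayed objects are the simple objects of $\mathcal H$. Each simple object lies in $\mathcal F[1]$ or in $\mathcal T$.

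Suppose that $M(t)[1]$ is simple, with $t\in X$. Since $K_t^c$ is closed, $K_t$ meets $C_s$ for some $s\in S$. So there is a nonzero map $f:M(t)\to M(s)$. Then $f[1]$ is a monomorphism in $\mathcal H$, and its cokernel lies in the torsion class $\mathcal F[1]$. Thus the cone of $f$ lies in $\mathcal F$, which means that $f$ is injective with cokernel in $\mathcal F$. Write $s=a\circ t\circ b$, so that this cokernel is $M(a)\oplus M(b)$. Since $K_s\cap X=\{s\}$, both $a$ and $b$ are absent, and $t=s$.

Conversely, let $s\in S$. The object $M(s)[1]$ has a simple quotient, which lies in $\mathcal F[1]$ and so equals $M(t)[1]$ for some $t\in S$. By \eqref{hom} and orthogonality, $t=s$. Hence $M(s)[1]$ is simple.

For the simple objects in $\mathcal T$, we apply vector space duality, which replaces $\Lambda_T$ by the algebra of the reflected tree. By \eqref{hom} and Lemma~\ref{key}, the segments of $\mathcal T$ are those $t$ with $K_t\cap C(\eta(X))=\emptyset$. This is the mirror image of \eqref{pi}, so the dual of $\mathcal T$ is the torsion-free class of the same facet on the reflected tree. Duality followed by $[1]$ carries $\mathcal H$ to the corresponding category for that tree, and reflection turns upper labels into lower labels. Hence the simple objects in $\mathcal T$ are the $M(t)$ with $t\in\Seg(\Kr(\Bbf))$.
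\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{As} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020), 4993--5054.

\bibitem{AP} S.~Asai and C.~Pfeifer, \emph{Wide subcategories and lattices of torsion classes}, Algebr. Represent. Theory 25 (2022).

\bibitem{BCZ} E.~Barnard, A.~Carroll and S.~Zhu, \emph{Minimal inclusions of torsion classes}, Algebr. Comb. 2 (2019), 879--901.

\bibitem{vBC} M.~von Bell and C.~Ceballos, \emph{Framing lattices and flow polytopes}, arXiv:2512.20575.

\bibitem{BDMTY} T.~Br\"ustle, G.~Douville, K.~Mousavand, H.~Thomas and E.~Y{\i}ld{\i}r{\i}m, \emph{On the combinatorics of gentle algebras}, arXiv:1707.07665.

\bibitem{BY} T.~Br\"ustle and D.~Yang, \emph{Ordered exchange graphs}, arXiv:1302.6045.

\bibitem{BR} M.~C.~R.~Butler and C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

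\bibitem{CD} A.~Chan and L.~Demonet, \emph{Classifying torsion classes of gentle algebras}, arXiv:2009.10266.

\bibitem{CB} W.~Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra 126 (1989), 259--263.

\bibitem{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, arXiv:1711.01785.

\bibitem{FJN} R.~Freese, J.~Je\v{z}ek and J.~B.~Nation, \emph{Free lattices}, Math. Surveys Monogr. 42, Amer. Math. Soc., 1995.

\bibitem{GM2} A.~Garver and T.~McConville, \emph{Lattice properties of oriented exchange graphs and torsion classes}, arXiv:1507.04268.

\bibitem{GM} A.~Garver and T.~McConville, \emph{Oriented flip graphs and noncrossing tree partitions}, arXiv:1604.06009.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~O.~Smal{\o}, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

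\bibitem{KY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014), 403--438.

\bibitem{MP} T.~Manneville and V.~Pilaud, \emph{Geometric realizations of the accordion complex of a dissection}, arXiv:1703.09953.

\bibitem{Mc} T.~McConville, \emph{Lattice structure of Grid-Tamari orders}, arXiv:1504.05213.

\bibitem{PPP} Y.~Palu, V.~Pilaud and P.-G.~Plamondon, \emph{Non-kissing complexes and tau-tilting for gentle algebras}, arXiv:1707.07574.

\bibitem{Re} N.~Reading, \emph{Lattice theory of the poset of regions}, in: Lattice Theory: Special Topics and Applications, Vol.~2, Birkh\"auser, 2016.

\bibitem{RST} N.~Reading, D.~E.~Speyer and H.~Thomas, \emph{The fundamental theorem of finite semidistributive lattices}, arXiv:1907.08050.

\end{thebibliography}

\end{document}
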